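\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\fH{{\cal H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title{A one-step proof of the trace inequality for the auxiliary function of classical-quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The trace inequality of Fujii, Nakamoto and Yanagi is proved for all $s\geq 0$ by writing its left-hand side as a single sum of nonnegative numbers. No operator inequality is used. Concavity of the auxiliary function on $[0,\infty)$ is also obtained from scalar inequalities alone.

\vspace{3mm}
{\bf Running Head: } A one-step proof of a trace inequality

\section{Introduction}

The random coding exponent of a channel is the Legendre transform of an auxiliary function, so concavity of that function is a basic tool in the study of error probabilities. For a classical channel with transition probabilities $W(y|i)$ and input distribution $\pi$, the function is
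$$
E_c(\pi,s)=-\log\sum_y\Big(\sum_i\pi_iW(y|i)^{\frac1{1+s}}\Big)^{1+s},
$$
and Gallager \cite{Gal} derived its concavity in $s$ from H\"older's inequality.

The same question for the quantum auxiliary function $E_q(\pi,s)$ was raised in \cite{ON,Hol}. Fujii, Nakamoto and Yanagi \cite{FNY} answered it on $[0,1]$ through a trace inequality, which is their main theorem. Concavity was later proved for $s\geq0$ by means of matrix geometric means \cite{CH} and of R\'enyi divergences \cite{MO}, and for $-1<s<0$ by complex interpolation \cite{CGH}. It is also contained in a log-convexity theorem of Bourin and Lee \cite{BL}. These later arguments bypass the trace inequality, and we know of no earlier proof of its general case other than that of \cite{FNY}. Our purpose is to give a simpler one.

\section{Quantum reliability function}

Let $\fH$ be a Hilbert space of finite dimension $n$, let $i\mapsto S_i$ $(i=1,\ldots,a)$ be a channel whose outputs are density matrices on $\fH$, and let $\pi=\{\pi_1,\ldots,\pi_a\}$ be a probability distribution. The reliability function is the best exponential rate of decay of the error probability at transmission rate $R$. The associated random coding exponent is $\max_\pi\max_{0\leq s\leq1}[E_q(\pi,s)-sR]$, where
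$$
E_q(\pi,s)=-\log\Tr\Big[\Big(\sum_{i=1}^a\pi_iS_i^{\frac1{1+s}}\Big)^{1+s}\Big].
$$
For positive semidefinite matrices $A_1,\ldots,A_a$ we write
\begin{equation}\label{eq:ABC}
A=\sum_{i=1}^a\pi_iA_i,\qquad
B=\sum_{i=1}^a\pi_iA_i\log A_i,\qquad
C=\sum_{i=1}^a\pi_iA_i(\log A_i)^2,
\end{equation}
where $\log A_i$ is taken to be zero on the kernel of $A_i$. Furuichi, Yanagi and Kuriyama \cite{FYK} gave the inequality
\begin{equation}\label{eq:main}
\Tr\left[A^sC-A^{s-1}B^2\right]\geq0,
\end{equation}
with $A_i=S_i^{1/(1+s)}$ and $A$ invertible, as a sufficient condition for concavity of $E_q(\pi,\cdot)$.

The cases $s=0$ and $s=1$ of (\ref{eq:main}), and the case $n=2$ with $0\leq s\leq1$, were settled in \cite{YFK}. The case $a=2$, $\pi_1=\pi_2=\frac12$ is due to Fujii \cite{Fuj}. The general proof in \cite{FNY} has two stages:
\begin{itemize}
\item[(a)] Jensen's operator inequality, applied with the weights $(\pi_iA_i)^{1/2}A^{-1/2}$, gives $C\geq BA^{-1}B$.
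\item[(b)] The trace inequality for antimonotone pairs of functions \cite{Bou,Fuj} gives $\Tr[A^sBA^{-1}B]\geq\Tr[A^{s-1}B^2]$.
\end{itemize}

We work instead with the block Gram matrix of the matrices $(\pi_iA_i)^{1/2}$. Stage (a) then disappears, and what remains is one interchange of two summation indices. That interchange is the familiar argument behind (b), and the block Gram matrix is a standard device (see \cite{LL} for a recent use). Our contribution is the observation that it turns the whole of (\ref{eq:main}) into the identity (\ref{eq:sum}) below. None of the results quoted so far is used in the proofs.

\section{Main Results}

We adopt the convention $0^r=0$ for every real $r$, including $r=0$. Thus powers of a positive semidefinite matrix are taken on its range.

\begin{The}[\cite{FNY}]\label{th:main}
Let $A_1,\ldots,A_a$ be positive semidefinite matrices, let $A,B,C$ be given by {\rm (\ref{eq:ABC})}, and suppose that $A$ is invertible. Then
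$$
\Tr\left[A^sC-A^{s-1}B^2\right]\geq0\qquad\text{for all } s\geq0.
$$
\end{The}

\noindent
{\bf Proof}. Put
$$
V=\begin{pmatrix}(\pi_1A_1)^{1/2}\\ \vdots\\ (\pi_aA_a)^{1/2}\end{pmatrix},\qquad
L=\begin{pmatrix}\log A_1&&\\ &\ddots&\\ &&\log A_a\end{pmatrix},\qquad
G=VV^*.
$$
Then $A=V^*V$, $B=V^*LV$ and $C=V^*L^2V$. The singular value decomposition of $V$ shows that $V(V^*V)^rV^*=G^{r+1}$ for every real $r$. Hence, by cyclicity of the trace,
$$
\Tr[A^sC]=\Tr[G^{s+1}L^2],\qquad
\Tr[A^{s-1}B^2]=\Tr[G^sLGL].
$$
Take an orthonormal eigenbasis of $G$, with eigenvalues $\lambda_j\geq0$, and let $L_{jk}$ be the entries of $L$ in this basis. Since $|L_{jk}|=|L_{kj}|$,
\begin{align}
\Tr\left[A^sC-A^{s-1}B^2\right]
&=\sum_{j,k}\lambda_j^s(\lambda_j-\lambda_k)|L_{jk}|^2\notag\\
&=\frac12\sum_{j,k}(\lambda_j^s-\lambda_k^s)(\lambda_j-\lambda_k)|L_{jk}|^2.\label{eq:sum}
\end{align}
For $s\geq0$ the function $x^s$ is nondecreasing on $[0,\infty)$, so every term of (\ref{eq:sum}) is nonnegative.
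\hfill q.e.d.

\begin{Rem}\rm
The identity explains why one stage suffices. The projection onto the range of $G$ is $VA^{-1}V^*$. Therefore the terms of (\ref{eq:sum}) in which exactly one of $\lambda_j,\lambda_k$ vanishes add up to
$$
\Tr\left[G^{s+1}L(I-VA^{-1}V^*)L\right]=\Tr\left[A^s(C-BA^{-1}B)\right],
$$
which is the amount discarded in stage (a). The other terms add up to the amount discarded in stage (b). The two stages thus treat separately two parts of the same sum.
\end{Rem}

\begin{Rem}\rm
The case of equality can be read off as well. Let $s\geq0$, and let all $\pi_i$ be positive and all $A_i$ invertible. If (\ref{eq:sum}) vanishes, then $L_{jk}=0$ whenever $\lambda_j=0<\lambda_k$. So $L$ maps $\ran V=\ran G$ into itself, and $LV=VK$ for some matrix $K$. The $i$-th block of this equation gives $\log A_i=K$. Hence equality holds only if $A_1=\cdots=A_a$, and the converse is clear.
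\end{Rem}

In \cite{FNY}, concavity on $[0,1]$ is deduced from Theorem \ref{th:main} by the criterion of \cite{FYK}. To make this conclusion self-contained too, we prove it directly. The statement is known \cite{CH,MO}. The proof is Gallager's classical argument \cite{Gal}, carried out in a suitable eigenbasis.

\begin{Prop}\label{prop:concave}
For arbitrary density matrices $S_i$, the function $E_q(\pi,\cdot)$ is concave on $[0,\infty)$.
\end{Prop}

\noindent
{\bf Proof}. Write $M_p=\sum_i\pi_iS_i^{1/p}$, so that $E_q(\pi,p-1)=-\log\Tr M_p^{\,p}$. Let $q,r\geq1$, $0<\theta<1$ and $p=\theta q+(1-\theta)r$. For a unit vector $e$, the spectral decompositions of the $S_i$ give numbers $w_m,x_m\geq0$ such that $\langle e,M_te\rangle=\sum_mw_mx_m^{1/t}$ for all $t\geq1$. H\"older's inequality with the weights $\theta q/p$ and $(1-\theta)r/p$, followed by convexity of the scalar functions $x^q$ and $x^r$, yields
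$$
\langle e,M_pe\rangle^p
\leq\langle e,M_qe\rangle^{\theta q}\langle e,M_re\rangle^{(1-\theta)r}
\leq\langle e,M_q^{\,q}e\rangle^{\theta}\langle e,M_r^{\,r}e\rangle^{1-\theta}.
$$
Summing over an orthonormal eigenbasis of $M_p$ and using H\"older's inequality once more, we get
$$
\Tr M_p^{\,p}\leq\left(\Tr M_q^{\,q}\right)^\theta\left(\Tr M_r^{\,r}\right)^{1-\theta}.
$$
Taking logarithms gives the assertion.
\hfill q.e.d.

\vspace{1cm}
The trace inequality for all $s\geq0$ and the concavity of $E_q(\pi,\cdot)$ on $[0,\infty)$ therefore need nothing beyond diagonalization and inequalities between real numbers.

\end{document}
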